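\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pK}{\mathcal{K}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Kato classes for general Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
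\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the semigroup and the resolvent definitions of the Kato class to agree for an arbitrary Borel right process, in particular for every Hunt process. No symmetry, invariance, density or reference measure is assumed. The conditions concern only the paths of the process. Their main content is that two random sets, the times spent in a small region and the places seen in a short time, are countable in the limit. For Feller processes which have limits at infinity the criterion is expressed by the regularity of points. The theorem of Grzywny and Szczypkowski on L\'evy processes in $\R^d$ is a special case. We extend it to all non-compact locally compact second countable groups, and from functions to continuous additive functionals.
\end{abstract}

\section{Introduction}

Let $X$ be a Markov process in a metric space $(S,\rho)$ and let $q$ be a Borel function on $S$. Two conditions on $q$ go by the name of Kato. The first one,
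\begin{align}\label{time}
\lim_{t\to0^+}\left[\sup_x\EE^x\int_0^t|q(X_u)|\,du\right]=0\,,
\end{align}
is what the theory of Feynman--Kac semigroups requires, see \cite[Section~3.2]{CZ}. The second one,
\begin{align}\label{space}
\lim_{r\to0^+}\left[\sup_x\EE^x\int_0^\infty e^{-\lambda u}\ind_{B(x,r)}(X_u)|q(X_u)|\,du\right]=0\,,
\end{align}
does not depend on $\lambda>0$ and shows which singularities of $q$ are allowed. The corresponding classes of functions are denoted by $\KK$ and $\pK$, respectively. Let $T_B=\inf\{t>0\colon X_t\in B\}$ and call a point $x$ \emph{regular} if $\PP^x(T_{\{x\}}=0)=1$. Grzywny and Szczypkowski \cite[Theorem~1.1]{GS} proved that for a L\'evy process in $\R^d$ one has $\KK=\pK$ exactly when $0$ is not regular.

In this paper we decide when $\KK=\pK$ for every Borel right process. Regularity of points is no longer the answer, even for diffusions with smooth bounded coefficients. The classes may coincide although all points are regular, and they may differ although all points are polar (Examples~\ref{ex:1} and~\ref{ex:2}). For the Ornstein--Uhlenbeck process we even have $\KK\subsetneq\pK$, which never happens for a L\'evy process.

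To state the result we need some notation. A \emph{gauge} is a continuous non-decreasing function $\varphi\colon[0,\infty]\to[0,1]$ with $\varphi(0)=0$. For a subset $C$ of a metric space we consider the Hausdorff content defined by finite covers,
\begin{align}\label{content}
H_\varphi(C)=\inf\Big\{\sum_{i=1}^m\varphi(\diam C_i)\colon m\geq0,\ C\subseteq C_1\cup\dots\cup C_m\Big\}\,.
\end{align}
A compact set $C$ is countable if and only if $H_\varphi(C)=0$ for all gauges. We apply $H_\varphi$ to the times and to the places of the visits of $X$ to a set $F\subseteq S$,
$$
\Theta(F,t)=\{u\in[0,t)\colon X_u\in F\}\,,\qquad R(F,t)=\{X_u\colon u\in\Theta(F,t)\}\,.
$$
Let $N_r(C)$ be the least number of sets of diameter at most $r$ that cover $C$.

\begin{defn}
A nearly Borel set $F\subseteq S$ is \emph{admissible} if almost surely, whenever $X_u\in F$, the path stays in $F$ during some interval $[u,u+\eps)$. A sequence $(F_n)$ of admissible sets is \emph{sparse} if
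$$\sup_x\sum_n\PP^x(T_{F_n}<1)<\infty\,.$$
\end{defn}

\begin{theorem}\label{thm:general}
Let $X$ be a Borel right process in a Lusin metric space $(S,\rho)$. Consider the following conditions.
\begin{itemize}
\item[\rm(K1)] $\EE^x\int_0^\infty\ind_{\{x\}}(X_u)\,du=0$ for every $x\in S$.
\item[\rm(K2)] $\sup_x\EE^xH_\varphi(\Theta(F_n,1))\to0$ for every gauge $\varphi$ and every sparse $(F_n)$ with $\diam F_n\to0$.
\item[\rm(K3)] $\sup_x\EE^xN_r(R(S,1))<\infty$ for every $r>0$.
\item[\rm(K4)] $\sup_x\EE^xH_\varphi(R(F_n,t_n))\to0$ for every gauge $\varphi$, every sparse $(F_n)$ and all $t_n\to0^+$.
\end{itemize}
Then $\KK\subseteq\pK$ if and only if {\rm(K1)} and {\rm(K2)} hold, and $\KK=\pK$ if and only if {\rm(K1)--(K4)} hold.
\end{theorem}

For Feller processes the sparse sequences can be eliminated. We call $S$ \emph{proper} if its closed balls are compact, and then $x\to\infty$ means that $x$ leaves every compact set.

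\begin{theorem}\label{thm:feller}
Let $X$ be a Feller process in a proper metric space. Consider the following conditions.
\begin{itemize}
\item[\rm(F1)] Every regular point $x$ satisfies $\EE^x\int_0^\infty\ind_{\{x\}}(X_u)\,du=0$ and $\lim_{y\to x}\EE^ye^{-T_{\{x\}}}=1$.
\item[\rm(F2)] $\EE^xH_\varphi(\Theta(B(x,r),1))\to0$ as $r\to0^+$ and $x\to\infty$ jointly, for every gauge $\varphi$.
\item[\rm(F3)] $\sup_x\EE^xH_\varphi(R(S,t))\to0$ as $t\to0^+$, for every gauge $\varphi$.
\end{itemize}
Then $\KK\subseteq\pK$ if and only if {\rm(F1)} and {\rm(F2)} hold, and $\KK=\pK$ if and only if {\rm(F1)--(F3)} hold.
\end{theorem}

Suppose that the far translates of $X$ have limits along subsequences, as they do for L\'evy-driven equations with bounded Lipschitz coefficients. Then the gauges disappear as well: $\KK=\pK$ if and only if (F1) holds and none of the limit processes has a regular point. This is Theorem~\ref{thm:limits} below. It has the following consequence.

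\begin{corollary}\label{cor:group}
Let $S$ be proper and non-compact, and let $\Gamma$ be a group of isometries of $S$ such that $\Gamma C=S$ for some compact set $C$. If $X$ is a $\Gamma$-invariant Feller process, then $\KK=\pK$ if and only if no point is regular.
\end{corollary}

Every locally compact second countable group has a proper left-invariant metric \cite{Struble}. Thus for a (left) L\'evy process in any such non-compact group, $\KK=\pK$ exactly when the identity is not regular. For $\R^d$ this is \cite[Theorem~1.1]{GS}. Non-compactness cannot be dropped, see Example~\ref{ex:4}. We also settle the question for additive functionals, that is, for measures as potentials.

\begin{corollary}\label{cor:af}
Let $X$ be a Feller process in a proper metric space. The conditions \eqref{time} and \eqref{space}, with $dA_u$ in place of $|q(X_u)|\,du$, are equivalent for all positive continuous additive functionals $A$ if and only if no point is regular and {\rm(F2)}, {\rm(F3)} hold.
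\end{corollary}

Let us compare these statements with the literature. The subject starts with the work of Aizenman and Simon \cite{AS} on Brownian motion. For Hunt processes Zhao \cite{Zhao} derived the equivalence from three uniform hypotheses on the exit times and the hitting times of balls. They are sufficient but not necessary: for an exponentially killed L\'evy process they hold only if points are polar \cite[Proposition~1.4]{GS}. The remaining L\'evy processes are treated in \cite{GS} case by case, with the help of Bretagnolle's classification \cite{Bret}. Other results rest on estimates of a transition density. We refer to Kuwae and Takahashi \cite{KT} and to Kuwae and Mori \cite{KM} for symmetric processes in metric measure spaces, to Grzywny, Kaleta and Sztonyk \cite{GKS} for a class of non-local operators, and to Mc~Court \cite{McC} for sub-Laplacians on Lie groups. To our knowledge no necessary and sufficient condition has been available for general Hunt or Feller processes. In contrast to those papers, we do not look for explicit analytic descriptions of the classes. Also, for the inclusion $\pK\subseteq\KK$ taken alone we give only sufficient conditions.

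Our proofs use neither Zhao's theorem nor the classification of L\'evy processes. We regard \eqref{time} and \eqref{space} as one condition, written for two distances between the instants $s$ and $u$, namely $|s-u|$ and $\rho(X_s,X_u)$. For either distance we show that a set carries a Kato function of substantial size precisely when the trace of the path on it has substantial content. Lemmas~\ref{lem:mass} and~\ref{lem:frostman} are Markovian versions of the mass distribution principle and of Frostman's lemma, see \cite[Chapter~8]{Mattila} for the classical ones. The former uses the second moment bound familiar from Khas'minskii's lemma. The qualitative model for the latter is the link between semipolar sets, countable sets of visits and diffuse additive functionals, due to Dellacherie \cite{Del} and Az\'ema \cite{Azema}; see also Fitzsimmons \cite{Fitz}. We need bounds that are uniform in the set and in the starting point, so we argue directly. The idea of testing a uniform property on limits at infinity comes from the theory of limit operators \cite{RRS}.

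Section~2 fixes the notation and collects facts about contents. Section~3 relates the Kato classes to contents. Theorems~\ref{thm:general} and~\ref{thm:feller} are proved in Section~4. Section~5 contains Theorem~\ref{thm:limits}, the proofs of both corollaries and examples.

\section{Preliminaries}

Throughout, $X$ is a Borel right process in $S$ with life-time $\zeta$, cemetery $\partial$ and shifts $\vartheta_t$, see \cite{BG}, \cite{Sharpe}. Functions vanish at $\partial$. We use the right continuity of paths, the strong Markov property, the d\'ebut theorem and the inner regularity of finite measures on $S$. We also use that a $\lambda$-excessive function $f$ is nearly Borel and that $u\mapsto f(X_u)$ is a.s.\ right continuous. Hence the sets $\{f>c\}$ and $\{f<c\}$ are admissible. So are open sets and finite intersections of admissible sets.

Let $\sigma_F=\inf\{u\geq0\colon X_u\in F\}$. For admissible $F$ we have $\sigma_F=T_F$ a.s. If $f$ is $1$-excessive and $f\geq c>0$ on $F$, then optional stopping gives
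\begin{align}\label{hit}
c\,\EE^xe^{-\sigma_F}\leq f(x)\,,\qquad x\in S\,.
\end{align}
By the Markov property at integer times, a sequence $(F_n)$ of admissible sets is sparse if and only if
\begin{align}\label{sparse}
\sup_x\sum_n\EE^xe^{-\sigma_{F_n}}<\infty\,.
\end{align}

\subsection{The temporal and the spatial setting}

In the \emph{temporal setting} we put $Z_u=u\in[0,\infty)$, and in the \emph{spatial setting} we put $Z_u=X_u\in S$. In both cases $u<\zeta$, and $d(s,u)$ is the distance between $Z_s$ and $Z_u$. Note that $d(s,s+u)=d(0,u)\circ\vartheta_s$. The set
$$Z(F,t)=\{Z_u\colon u\in\Theta(F,t)\}$$
equals $\Theta(F,t)$ in the first setting and $R(F,t)$ in the second.

For a closed set $K\subseteq S$ and $r\in(0,\infty]$, the \emph{$r$-net of $K$} is the sequence of stopping times
$$
\tau_1=\sigma_K\,,\qquad\tau_{k+1}=\inf\{u\geq\tau_k\colon X_u\in K,\ d(\tau_i,u)\geq r\text{ for all }i\leq k\}\,.
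$$
By right continuity, on $\{\tau_k<\infty\}$ we have $X_{\tau_k}\in K$ and $d(\tau_i,\tau_k)\geq r$ for $i<k$. The \emph{size} of the net is $N=\#\{k\colon\tau_k<1\}$. If $N<\infty$, then
\begin{align}\label{net}
\Theta(K,1)\subseteq\bigcup_{k\leq N}\{u\geq\tau_k\colon d(\tau_k,u)<r\}\,.
\end{align}

\subsection{Hausdorff content}

We use \eqref{content} for three kinds of functions $\psi$ in place of $\varphi$. These are the gauges, the functions $\varphi\vee\eta$ with a gauge $\varphi$ and $\eta\in[0,1]$, and the functions $\ind_{[0,r]}+M\ind_{(r,\infty]}$ with $M\geq1$. In the last case $H_\psi=N_r\wedge M$. The content $H_\psi$ is monotone, subadditive and bounded by $\psi(\infty)$, and it is the same for a set and for its closure.

\begin{remark}
If $F$ is admissible, then $H_\psi(Z(F,t))$ is a random variable. Indeed, the points $Z_u$ with rational $u\in\Theta(F,t)$ are dense in $Z(F,t)$. By K\"onig's lemma a countable set can be covered by $m$ sets of diameters at most $d_1,\dots,d_m$ if and only if each of its finite subsets can. Finally, it is enough to consider countably many values of $d_i$.
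\end{remark}

For $M\subseteq[0,\infty)$ let $M^h=\{u\geq0\colon{\rm dist}(u,M)<h\}$. Since $\diam C^h\leq(2\diam C)\vee4h$, for every gauge $\varphi$ we have
\begin{align}\label{nbhd}
H_\varphi(M^h)\leq H_{\varphi(2\,\cdot)\vee\varphi(4h)}(M)\,.
\end{align}
The \emph{upper limit} of sets $M_n\subseteq[0,1]$ is the compact set $\bigcap_k\overline{\bigcup_{n\geq k}M_n}$.

\begin{lemma}\label{lem:countable}
If the upper limit of $M_n\subseteq[0,1]$ is countable, then $H_\varphi(M_n)\to0$ for every gauge $\varphi$.
\end{lemma}
\begin{proof}
Cover the upper limit by open intervals $I_i$ with $\sum_i\varphi(\diam I_i)<\eps$. Finitely many of them suffice, and their union contains $M_n$ for all large $n$.
\end{proof}

\subsection{Feller processes}

Let $S$ be proper and let $S_\partial$ be its one-point compactification, with $\partial$ isolated if $S$ is compact. A Feller process is given by a strongly continuous sub-Markov semigroup on $C_0(S)$. It is a Hunt process with c\`adl\`ag paths in $S_\partial$. Its law $\PP^x$ on the Skorokhod space depends weakly continuously on $x\in S_\partial$, see \cite[Theorem~4.2.5]{EK}.

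We need two facts about a point $x$. If $x$ is not regular, then $\{x\}$ is semipolar and a.s.\ it is visited at most countably many times \cite[Section~II.3]{BG}. If $x$ is regular, then there is a local time $L$ at $x$ \cite[Section~V.3]{BG}. This is a continuous additive functional with $\EE^xL_1<\infty$ such that $dL$ is carried by the set of visits to $x$, and $L_t>0$ for all $t>0$, $\PP^x$-a.s.

\begin{lemma}\label{lem:skor}
Let $Y$ be a Feller process started at $x\in S$, and let c\`adl\`ag processes $Y^n$ converge to $Y$ in law. Denote by $\Theta^n$ the sets of visiting times of $Y^n$.
\begin{itemize}
\item[\rm(a)] If $x$ is not regular for $Y$, $x_n\to x$ and $r_n\to0$, then $\EE H_\varphi(\Theta^n(B(x_n,r_n),1))\to0$ for every gauge $\varphi$.
\item[\rm(b)] If $x$ is regular for $Y$ and $t,\gamma\in(0,1]$, then there are a gauge $\varphi$, a number $b>0$ and sequences $r_n,\eta_n\to0$ such that for all large $n$,
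$$\PP\big(H_{\varphi\vee\eta_n}(\Theta^n(B(x,r_n),t))\geq b\big)\geq1-\gamma\,.$$
\end{itemize}
\end{lemma}
\begin{proof}
By Skorokhod's representation we may assume that $Y^n\to Y$ a.s.

(a) If $u_n\to u$, then every limit point of $Y^n_{u_n}$ equals $Y_u$ or $Y_{u-}$. Hence the upper limit of $\Theta^n(B(x_n,r_n),1)$ consists of visits of $Y$ to $x$ and of jump times of $Y$. It is a.s.\ countable, and Lemma~\ref{lem:countable} applies.

(b) Let $M=\{u\leq t/2\colon Y_u=x\}$ and $\ell_u=L_u\wedge1$ for $u\leq t/2$. The law of $\ell$ in $C[0,t/2]$ is tight. By the Arzel\`a--Ascoli theorem there are a gauge $\chi$ and $b>0$ such that, with probability at least $1-\gamma/2$, $\chi$ is a modulus of continuity of $\ell$ and $\ell_{t/2}\geq b$. On this event $H_\chi(M)\geq b$, because $d\ell$ is carried by $M$.

By the definition of the Skorokhod topology, for every $r>0$ the probability of the inclusion $M\subseteq\Theta^n(B(x,r),t)^r$ tends to one. The same is then true with $r=r_n$, if $r_n\to0$ slowly enough. By \eqref{nbhd} the claim holds with $\varphi=\chi(2\,\cdot)$ and $\eta_n=\chi(4r_n)$.
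\end{proof}

\section{Kato class}

From now on all functions $q$ are non-negative. For universally measurable $q$ we write
$$
Gq(x)=\EE^x\int_0^\infty e^{-u}q(X_u)\,du\,,\qquad\|q\|=\sup_xGq(x)\,,\qquad a_q(t)=\sup_x\EE^x\int_0^tq(X_u)\,du\,.
$$
The Markov property gives
\begin{align}\label{compare}
e^{-t}a_q(t)\leq\|q\|\leq(1-e^{-t})^{-1}a_q(t)\,.
\end{align}
In particular $\|q\|<\infty$ for $q\in\KK$.

\begin{remark}\label{rem:horizon}
As in \cite[Lemma~3.1 and Proposition~3.6]{GS}, the condition \eqref{space} is equivalent to
$$\lim_{r\to0^+}\sup_x\EE^x\int_0^1(q\ind_{B(x,r)})(X_u)\,du=0\,.$$
Indeed, the strong Markov property at the entrance time of the closure of $B(x,r)$ shows that $a_{q\ind_{B(x,r)}}(1)$ is at most the last supremum taken with the radius $2r$. It remains to use \eqref{compare}, or its analogue for a general $\lambda$. We therefore take $\lambda=1$.
\end{remark}

In either setting, for $r\in(0,\infty]$, we define
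$$
U_rq(x)=\EE^x\int_0^\zeta e^{-u}\ind_{\{d(0,u)<r\}}\,q(X_u)\,du\,,\qquad m_q(r)=\sup_xU_rq(x)\,.
$$
Thus $U_\infty=G$ and $m_q(\infty)=\|q\|$. Let $\fK$ be the class of Borel functions $q$ with $m_q(r)\to0$ as $r\to0^+$. Then $\fK=\KK$ in the temporal setting and $\fK=\pK$ in the spatial one. \emph{The results of this section hold in both settings.} We begin with a local form of the classical maximum principle.

\begin{lemma}\label{lem:max}
Let $q$ vanish outside a nearly Borel set $F$, and let $U_{2r}q\leq\delta$ on $\{q>0\}$. Then $U_rq(x)\leq\delta\,\EE^xe^{-\sigma_F}$ for all $x\in S$.
\end{lemma}
\begin{proof}
Take a compact set $K\subseteq\{q>0\}$ and let $\tau=\inf\{u\geq0\colon X_u\in K,\ d(0,u)\leq r\}$. Then $\tau\geq\sigma_F$, and on $\{\tau<\infty\}$ we have $X_\tau\in K$ and $d(0,\tau)\leq r$. If $X_u\in K$ and $d(0,u)<r$, then $u\geq\tau$ and $d(\tau,u)<2r$. Hence
$$U_r(q\ind_K)(x)\leq\EE^x\big[e^{-\tau}U_{2r}q(X_\tau)\big]\leq\delta\,\EE^xe^{-\sigma_F}\,.$$
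The result follows by inner regularity.
\end{proof}

We record two consequences of the case $r=\infty$:
\begin{align}
\|q\ind_{\{Gq\leq\eps\}}\|&\leq\eps\,,\label{level}\\
\|q\ind_F\|&\leq m_q(r)\qquad\text{in the spatial setting, if }\diam F<r\,.\label{small}
\end{align}
Below we define some functions by series. If $m_q(r)<\infty$ for some $r$, then $G\ind_{\{q=\infty\}}=0$, by \eqref{compare} or by \eqref{small} and separability. In such a case we tacitly replace the infinite values of $q$ by zero.

\begin{lemma}\label{lem:disjoint}
Let $\|q\|<\infty$, $\eps>0$, and let $D_n$ be disjoint Borel sets. Then the sets $V_n=\{G(q\ind_{D_n})>\eps\}$ form a sparse sequence and $\|q\ind_{D_n\setminus V_n}\|\leq\eps$.
\end{lemma}
\begin{proof}
By \eqref{hit} we have $\eps\sum_n\EE^xe^{-\sigma_{V_n}}\leq\sum_nG(q\ind_{D_n})(x)\leq\|q\|$. The second claim is \eqref{level}.
\end{proof}

Next we bound additive functionals by contents.

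\begin{lemma}\label{lem:mass}
Let $\mathcal Q$ be a family of Borel functions with $\sup_{q\in\mathcal Q}m_q(r)\to0$ as $r\to0^+$. There is a gauge $\varphi$ with the following property. If $q\in\mathcal Q$, $t\in(0,1]$ and $a=a_q(t)<\infty$, then there is a random variable $W\geq0$ with $\sup_x\EE^xW\leq2a(a+e)$ such that a.s., for all closed sets $C$,
\begin{align}\label{mass1}
\int_0^{t\wedge\zeta}\ind_C(Z_u)\,q(X_u)\,du\leq\sqrt W\,H_\varphi(C)\,.
\end{align}
Consequently, for every admissible $F$ and every $x\in S$,
\begin{align}\label{mass2}
\left(\EE^x\int_0^t(q\ind_F)(X_u)\,du\right)^2\leq2a(a+e)\,\EE^xH_\varphi(Z(F,t))\,.
\end{align}
\end{lemma}
\begin{proof}
Choose $\infty=r_0>r_1>\dots$ tending to zero such that $m_q(r_j)\leq8^{-j}$ for all $q\in\mathcal Q$ and $j\geq1$. Let $\varphi$ be a gauge with $\varphi(r_{j+1})\geq2^{-j}$ for $j\geq0$. Put
$$
I_j=\int_0^{t\wedge\zeta}\!\!\int_0^{t\wedge\zeta}\ind_{\{d(s,u)<r_j\}}\,q(X_s)q(X_u)\,du\,ds\,,\qquad W=\sum_{j\geq0}4^jI_j\,.
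$$
By symmetry and the Markov property at the smaller of the two times, $\EE^xI_0\leq2a^2$ and $\EE^xI_j\leq2ae\,8^{-j}$ for $j\geq1$. This gives the bound for $\EE^xW$.

Suppose that $W<\infty$ and denote the left-hand side of \eqref{mass1} by $\mu(C)$. We have $\mu(C)^2\leq I_0\leq W$ for every $C$, and $\mu(C)^2\leq I_j\leq4^{-j}W$ if $\diam C<r_j$. Hence $\mu(C)\leq\sqrt W\varphi(\diam C)$ for every closed $C$, also when $\diam C=0$. Summing over a finite closed cover we get \eqref{mass1}. For \eqref{mass2} take for $C$ the closure of $Z(F,t)$ and use the Cauchy--Schwarz inequality together with $H_\varphi\leq1$.
\end{proof}

The converse is the key step of the paper. The content depends on the whole path, and we have to turn it into a function of the current state, with bounds valid for all starting points.

\begin{lemma}\label{lem:frostman}
Let $\infty=r_0>r_1>\dots>r_J>0$, and let $w_j,\delta_j>0$ satisfy
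$$\psi(4r_j)\leq w_j\quad\text{for }0\leq j\leq J\,,\qquad\sum_{j=0}^Jw_j/\delta_j\leq1/6\,.$$
For every admissible $F$ and $y\in S$ there is a bounded Borel function $q\geq0$, vanishing outside $F$, such that
$$
m_q(r_j/16)\leq\delta_j\quad\text{for }0\leq j\leq J\,,\qquad Gq(y)\geq\tfrac12\,\EE^yH_\psi(Z(F,1))\,.
$$
\end{lemma}
\begin{proof}
\emph{Step 1: weights along the path.} Enumerate the rationals of $[0,1)$ as $t_1,t_2,\dots$ and let $I=\{i\colon X_{t_i}\in F\}$. For $i\in I$ define recursively
$$
\alpha_i=\min_{0\leq j\leq J}\Big(w_j-\sum_{l\in I,\ l<i,\ d(t_l,t_i)<r_j}\alpha_l\Big)^+\,,
$$
and write $\alpha(I')=\sum_{i\in I'}\alpha_i$ for $I'\subseteq I$. Then
\begin{align}\label{greedy}
\alpha(I')\leq w_j\qquad\text{if }d(t_l,t_i)<r_j\text{ for all }i,l\in I'\,.
\end{align}
It is enough to see this for finite $I'$, and then one looks at the largest $i\in I'$ with $\alpha_i>0$. In particular $\alpha(I)\leq w_0$.

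Let $j(i)$ be an index at which the minimum defining $\alpha_i$ is attained. The set $I(i)=\{l\in I\colon d(t_l,t_i)<r_{j(i)}\}$ satisfies $\alpha(I(i))\geq w_{j(i)}$. For $j=0,1,\dots,J$ in turn, select a maximal family of sets $I(i)$ with $j(i)=j$ that are disjoint from each other and from those selected before. Only finitely many sets are selected, since each has weight at least $\min_jw_j$. Every $I(l)$ meets a selected $I(i)$ with $j(i)\leq j(l)$, and then $d(t_l,t_i)<2r_{j(i)}$. Therefore the closed balls with centres $Z_{t_i}$ and radii $2r_{j(i)}$, for the selected $i$, cover $\{Z_{t_l}\colon l\in I\}$. By density they cover $Z(F,1)$. It follows that
\begin{align}\label{vitali}
H_\psi(Z(F,1))\leq\sum_{i\text{ selected}}w_{j(i)}\leq\alpha(I)\,.
\end{align}

\emph{Step 2: passage to a function.} For $i\in I$ let
$$t_i'=1\wedge\inf\{u>t_i\colon X_u\notin F\text{ or }d(t_i,u)\geq r_J/4\}\,.$$
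Since $F$ is admissible, $t_i'>t_i$ a.s. Spread the mass $\alpha_i$ uniformly over $[t_i,t_i')$ and let $\kappa$ be the sum of these random measures. By \eqref{greedy} and the triangle inequality,
\begin{align}\label{kappa}
\kappa\{u\colon d(s,u)<r_j/4\}\leq w_j\,,\qquad s<\zeta,\quad0\leq j\leq J\,.
\end{align}
Define $\nu(B)=\EE^y\int\ind_B(X_u)\,\kappa(du)$. This finite measure is carried by $F$, and by \eqref{vitali} we have $\nu(S)\geq\EE^yH_\psi(Z(F,1))$. We may assume that $\nu(S)>0$. As $\kappa$ is absolutely continuous, $\nu$ is absolutely continuous with respect to the measure $B\mapsto G\ind_B(y)$. Let $p$ be a finite Borel density. Then $Gp(y)=\nu(S)$.

\emph{Step 3: removing the bad points.} Let $C_j=\{U_{r_j/8}\,p>\delta_j\}$. Take a compact set $K\subseteq C_j$ and its $(r_j/4)$-net $(\tau_k)$, of size $N$. The sets $\{u\geq\tau_k\colon d(\tau_k,u)<r_j/8\}$ are disjoint, so the strong Markov property yields
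$$
\nu(S)=Gp(y)\geq\sum_k\EE^y\big[e^{-\tau_k}U_{r_j/8}\,p(X_{\tau_k})\big]\geq e^{-1}\delta_j\,\EE^yN\,.
$$
On the other hand $\nu(K)\leq w_j\,\EE^yN$ by \eqref{net} and \eqref{kappa}. Hence $\nu(C_j)\leq e\,\nu(S)\,w_j/\delta_j$, and
$$\nu(C_0\cup\dots\cup C_J)\leq(e/6)\,\nu(S)<\nu(S)/2\,.$$
Choose a compact set $K'\subseteq F\setminus\bigcup_jC_j$ on which $p$ is bounded and such that $\nu(K')\geq\nu(S)/2$. Put $q=p\ind_{K'}$. Then $Gq(y)=\nu(K')$, and $U_{r_j/8}\,q\leq\delta_j$ on $K'$. Lemma~\ref{lem:max} gives $m_q(r_j/16)\leq\delta_j$.
\end{proof}

In the next two statements we assume that $\fK$ contains all bounded Borel functions. This is always so in the temporal setting. It is so in the spatial setting if $\KK\subseteq\pK$.

\begin{corollary}\label{cor:transfer}
Assume that $\fK$ contains the bounded Borel functions. Let $F_n$ be admissible, let $\varphi$ be a gauge and let $\eta_n\to0$. If $\inf_n\sup_x\EE^xH_{\varphi\vee\eta_n}(Z(F_n,1))>0$, then there are Borel functions $q_n$, vanishing outside $F_n$, such that
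$$
\|q_n\|\leq1\,,\qquad\inf_n\|q_n\|>0\,,\qquad\lim_{r\to0^+}\sup_nm_{q_n}(r)=0\,.
$$
\end{corollary}
\begin{proof}
Choose $\infty=r_0>r_1>\dots$ tending to zero with $\varphi(4r_j)\leq4^{-j}$. Let $J_n$ be the largest $j\leq n$ with $4^{-j}\geq\eta_n$, so that $J_n\to\infty$. Apply Lemma~\ref{lem:frostman} with $\psi=\varphi\vee\eta_n$, $J=J_n$, $w_j=4^{-j}$, $\delta_j=12\cdot2^{-j}$ and a point $y$ at which the expectation exceeds half of its supremum. Let $q_n$ be the resulting function divided by $12$. The first two properties follow. Moreover, for fixed $j$ we have $m_{q_n}(r_j/16)\leq2^{-j}$ for all but finitely many $n$. Each of the remaining $q_n$ is bounded and so belongs to $\fK$. This gives the third property.
\end{proof}

\begin{defn}
A sequence $(C_n)$ of universally measurable sets is \emph{negligible} for $\fK$ if $\|q\ind_{C_n}\|\to0$ for every $q\in\fK$ with $\|q\|<\infty$.
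\end{defn}

\begin{proposition}\label{prop:negl}
Assume that $\fK$ contains the bounded Borel functions. For a sparse sequence $(F_n)$ the following are equivalent.
\begin{itemize}
\item[\rm i)] $(F_n)$ is negligible for $\fK$.
\item[\rm ii)] $\sup_x\EE^xH_\varphi(Z(F_n,1))\to0$ for every gauge $\varphi$.
\item[\rm iii)] $\sup_x\EE^xH_{\varphi\vee\eta_n}(Z(F_n,1))\to0$ for every gauge $\varphi$ and all $\eta_n\to0$.
\end{itemize}
\end{proposition}
\begin{proof}
Clearly iii) implies ii), and ii) implies i) by \eqref{mass2} and \eqref{compare}. If iii) fails, then along a subsequence we obtain functions $q_n$ from Corollary~\ref{cor:transfer}. Let $q=\sum_nq_n$. By Lemma~\ref{lem:max} and \eqref{sparse} there is $c<\infty$ such that $m_q(r)\leq c\sup_nm_{q_n}(2r)$ for all $r\in(0,\infty]$. Thus $q\in\fK$ and $\|q\|<\infty$, while $\|q\ind_{F_n}\|\geq\|q_n\|$ along the subsequence. Hence i) fails.
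\end{proof}

\section{Main Theorems}

\subsection{Right processes}

Theorem~\ref{thm:general} follows from Propositions~\ref{prop:A}, \ref{prop:B} and~\ref{prop:C}.

\begin{proposition}\label{prop:A}
$\KK\subseteq\pK$ if and only if {\rm(K1)} and {\rm(K2)} hold.
\end{proposition}
\begin{proof}
Let $\KK\subseteq\pK$. Then $\ind_{\{x\}}\in\pK$, which gives (K1). By \eqref{small} every sequence of sets with diameters tending to zero is negligible for $\KK$. So (K2) follows from Proposition~\ref{prop:negl} in the temporal setting.

Conversely, assume (K1) and (K2), and suppose that $q\in\KK\setminus\pK$. There are $\eps>0$ and balls $B_n=B(x_n,r_n)$ with $r_n\to0$ and $G(q\ind_{B_n})(x_n)>3\eps$. We may assume that $(x_n)$ either converges or has no convergent subsequence. In both cases at most one point lies in infinitely many $B_n$. By (K1) and the strong Markov property $G\ind_{\{z\}}=0$ for every $z$. Since $\|q\|<\infty$, dominated convergence gives $G(q\ind_{\bigcup_{l\geq k}B_l})(x)\to0$ as $k\to\infty$, for every $x$. After passing to a subsequence we may therefore assume that
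$$G(q\ind_{\bigcup_{l>n}B_l})(x_n)<\eps\,,\qquad n\geq1\,.$$
The sets $D_n=B_n\setminus\bigcup_{l>n}B_l$ are disjoint and $\|q\ind_{D_n}\|>2\eps$. Take $V_n$ from Lemma~\ref{lem:disjoint} and put $F_n=B_n\cap V_n$. Then $(F_n)$ is sparse, $\diam F_n\to0$ and $\|q\ind_{F_n}\|\geq\eps$. By Proposition~\ref{prop:negl} this contradicts (K2).
\end{proof}

\begin{proposition}\label{prop:B}
If {\rm(K3)} and {\rm(K4)} hold, then $\pK\subseteq\KK$. The same inclusion follows from {\rm(F3)}, for every Borel right process.
\end{proposition}
\begin{proof}
We work in the spatial setting. Let $q\in\pK$ and assume (K3) and (K4). Fix $r$ with $m_q(r)<\infty$. The size of the $r$-net of $S$ is at most $N_{r/2}(R(S,1))$. By \eqref{net} and the strong Markov property,
\begin{align}\label{dynkin}
a_q(1)\leq e\,m_q(r)\sup_x\EE^xN_{r/2}(R(S,1))<\infty\,.
\end{align}
Suppose that $q\notin\KK$, so that $a_q(t)>3\eps$ for some $\eps>0$ and all $t>0$. Let $M_1=1$. Given $M_n$, put $t_n=(1/n)\wedge(\eps/M_n)$ and choose $x_n\in S$ and $M_{n+1}>M_n$ such that
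$$\EE^{x_n}\int_0^{t_n}(q\ind_{D_n})(X_u)\,du>2\eps\,,\qquad\text{where }D_n=\{M_n<q\leq M_{n+1}\}\,.$$
The sets $D_n$ are disjoint. For the sparse sequence $(V_n)$ of Lemma~\ref{lem:disjoint} we obtain
$$\EE^{x_n}\int_0^{t_n}(q\ind_{V_n})(X_u)\,du\geq2\eps-e^{t_n}\eps\,.$$
The right-hand side tends to $\eps$. The left-hand side tends to zero by \eqref{mass2} and (K4), a contradiction.

Now assume (F3). Let $\varphi$ be the gauge of Lemma~\ref{lem:mass} for the family $\{q\wedge n\colon n\geq1\}$, and put $\beta(t)=\sup_x\EE^xH_\varphi(R(S,t))$. By \eqref{mass2} with $F=S$, the finite number $a=a_{q\wedge n}(t)$ satisfies $a^2\leq2a(a+e)\beta(t)$. If $\beta(t)\leq1/4$, this gives $a\leq4e\beta(t)$. Letting $n\to\infty$ we get $a_q(t)\leq4e\beta(t)$ for small $t$. Hence $q\in\KK$.
\end{proof}

In the next proof the two settings interact.

\begin{proposition}\label{prop:C}
If $\KK=\pK$, then {\rm(K3)} and {\rm(K4)} hold.
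\end{proposition}
\begin{proof}
Suppose that (K3) fails for some $r$. Choose $y_n\in S$ and $M_n\geq1$ such that $\EE^{y_n}[N_r(R(S,1))\wedge M_n]\geq4^n$. Apply Lemma~\ref{lem:frostman} in the spatial setting with $F=S$, $J=1$ and
$$\psi=\ind_{[0,r]}+M_n\ind_{(r,\infty]}\,,\quad r_1=r/4\,,\quad w_0=M_n\,,\quad w_1=1\,,\quad\delta_j=12w_j\,.$$
We get bounded functions $q_n$ with $m_{q_n}(r/64)\leq12$ and $\|q_n\|\geq4^n/2$. Each $q_n$ belongs to $\KK=\pK$. By dominated convergence for series, $q=\sum_n2^{-n}q_n\in\pK$. But $\|q\|=\infty$, so $q\notin\KK$. This proves (K3).

Since $\KK=\pK$, the word ``negligible'' has the same meaning in both settings, and Proposition~\ref{prop:negl} applies in both. Suppose that (K4) fails. After passing to a subsequence we have a sparse $(F_n)$, a gauge $\varphi$, numbers $t_n\in(0,1)$ tending to zero, points $y_n$ and $\eps>0$ such that
\begin{align}\label{fail}
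\EE^{y_n}H_\varphi(R(F_n,t_n))>3e\eps\,.
\end{align}
Put $s_n=\sqrt{t_n}$. We shall construct a sequence that is both negligible and not negligible.

\emph{Step 1: the points to which the process does not return are negligible.} For $k\geq1$ and $s_n<1/k$ consider the event and the set
\begin{align*}
\mathcal E_{n,k}&=\{X_u\notin F_n\cap B(X_0,1/k)\text{ for all }u\in(s_n,1/k)\}\,,\\
C_{n,k}&=\{x\in F_n\colon\PP^x(\mathcal E_{n,k})>1/k\}\,.
\end{align*}
It suffices to use rational $u$ in $\mathcal E_{n,k}$, so $C_{n,k}$ is universally measurable. We claim that $(C_{n,k})_n$ is negligible for every fixed $k$.

Take a compact set $K\subseteq C_{n,k}$ and its temporal $2s_n$-net $(\tau_j)$, of size $N$. Let $\Lambda$ be the set of those $j\leq N$ for which the path shifted by $\tau_j$ lies in $\mathcal E_{n,k}$. By the strong Markov property $\EE^xN\leq k\,\EE^x\#\Lambda$. If $i<j$ belong to $\Lambda$ and $\tau_j-\tau_i<1/k$, then $\rho(X_{\tau_i},X_{\tau_j})\geq1/k$, because $\tau_j-\tau_i>s_n$ and $X_{\tau_j}\in F_n$. Dividing $[0,1)$ into $k$ equal intervals we see that $\#\Lambda\leq kN_{1/(2k)}(R(S,1))$. By (K3) we have $\EE^xN\leq c_k$, where $c_k$ does not depend on $n$, $x$ or $K$. Now \eqref{net} and inner regularity give, for $q\in\KK$,
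$$a_{q\ind_{C_{n,k}}}(1)\leq c_k\,a_q(2s_n)\to0\qquad\text{as }n\to\infty\,.$$
This proves the claim.

\emph{Step 2: choice of the starting points.} Let $\lambda_n=1/t_n$ and
$$f_n(x)=\EE^x\int_0^\infty\lambda_ne^{-\lambda_nu}H_\varphi(R(F_n,u))\,du\,.$$
By \eqref{fail} we have $f_n(y_n)>3\eps$. Write $X[s,u)=\{X_v\colon s\leq v<u\wedge\zeta\}$. For every stopping time $\tau$,
\begin{align}\label{shift}
\EE^x\big[e^{-\lambda_n\tau}f_n(X_\tau)\big]=\EE^x\int_\tau^\infty\lambda_ne^{-\lambda_nu}H_\varphi(X[\tau,u)\cap F_n)\,du\,.
\end{align}
For constant $\tau=s$ the right-hand side increases to $f_n(x)$ as $s\to0^+$, since $H_\varphi$ is subadditive and $\diam X[0,s)\to0$. Thus $f_n$ is $\lambda_n$-excessive, and the sets $V_n=F_n\cap\{f_n>\eps\}$ form a sparse sequence.

Let $\tau=\inf\{u\geq0\colon f_n(X_u)\leq\eps\}$. Then $f_n(X_\tau)\leq\eps$ and $R(F_n,u)\subseteq R(V_n,u)\cup(X[\tau,u)\cap F_n)$. By \eqref{shift},
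$$3\eps<f_n(y_n)\leq\EE^{y_n}H_\varphi(R(V_n,1))+e^{-\lambda_n}+\eps\,.$$
So $(V_n)$ is not negligible, by Proposition~\ref{prop:negl} in the spatial setting. In view of Step~1, for every $k$ we have $V_n\not\subseteq C_{n,k}$ for infinitely many $n$. Choose $n_1<n_2<\dots$ and $z_k\in V_{n_k}\setminus C_{n_k,k}$. Since $f_{n_k}(z_k)>\eps$ and $\lambda_ns_n\to\infty$, we have
\begin{align}\label{zk}
\liminf_{k\to\infty}\EE^{z_k}H_\varphi(R(F_{n_k},s_{n_k}))\geq\eps\,,\qquad\PP^{z_k}(\mathcal E_{n_k,k})\leq1/k\,.
\end{align}
Define
$$B_k=F_{n_k}\cap B(z_k,1/k)\,,\qquad g_k(x)=\EE^xe^{-\sqrt k\,T_{B_k}}\,,\qquad O_k=F_{n_k}\cap\{g_k>1/2\}\,.$$
The function $g_k$ is $\sqrt k$-excessive. Hence both $(B_k)$ and $(O_k)$ are sparse.

\emph{Step 3: $(O_k)$ is not negligible.} Let $k\geq9$ and $\tau=\inf\{u\geq0\colon g_k(X_u)\leq1/2\}$. If $g_k(x)\leq1/2$, then $\PP^x(T_{B_k}\leq1/k)\leq e^{1/\sqrt k}/2\leq3/4$. By the strong Markov property at $\tau$ and by \eqref{zk},
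$$\tfrac14\,\PP^{z_k}(\tau\leq s_{n_k})\leq\PP^{z_k}(\mathcal E_{n_k,k})\leq1/k\,.$$
On $\{\tau>s_{n_k}\}$ we have $R(F_{n_k},s_{n_k})\subseteq R(O_k,1)$. Therefore $\liminf_k\EE^{z_k}H_\varphi(R(O_k,1))\geq\eps$, and the claim follows from Proposition~\ref{prop:negl} in the spatial setting.

\emph{Step 4: $(O_k)$ is negligible.} Here we use the temporal setting. By \eqref{small} the sequence $(B_k)$ is negligible, so it satisfies iii) of Proposition~\ref{prop:negl}. Put $h_k=k^{-1/4}$ and $\Xi_k=\Theta(B_k,1)^{h_k}$. By \eqref{nbhd},
\begin{align}\label{Xi}
\sup_x\EE^xH_\chi(\Xi_k)\to0\qquad\text{for every gauge }\chi\,.
\end{align}
For $x\in O_k$ we have $1/2<\PP^x(T_{B_k}<h_k)+\exp(-k^{1/4})$. So for large $k$ we have $h_k\leq1/2$ and $\PP^x(T_{B_k}<h_k)\geq1/4$ on $O_k$. Let $q\in\KK$, and take a gauge $\chi$ and a variable $W$ from Lemma~\ref{lem:mass} with $t=1/2$. By the Markov property and \eqref{mass1},
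\begin{align*}
\EE^x\int_0^{1/2}(q\ind_{O_k})(X_u)\,du&\leq4\,\EE^x\int_0^{1/2}q(X_u)\ind_{\{T_{B_k}\circ\vartheta_u<h_k\}}\,du\\
&\leq4\,\EE^x\int_0^{1/2}q(X_u)\ind_{\Xi_k}(u)\,du\leq4\big(\EE^xW\cdot\EE^xH_\chi(\Xi_k)\big)^{1/2}\,.
\end{align*}
By \eqref{Xi} and \eqref{compare} we get $\|q\ind_{O_k}\|\to0$. This contradicts Step~3, and (K4) is proved.
\end{proof}

\subsection{Feller processes}

We first show that sparseness can be replaced by a condition which is checked for one starting point at a time. The lemma holds for every Borel right process.

\begin{lemma}\label{lem:glue}
Let $\KK\subseteq\pK$, and let $F_n$ be admissible sets with $\diam F_n\to0$. Assume that for every $x$ the upper limit of $\Theta(F_n,1)$ is $\PP^x$-a.s.\ countable. Then $\sup_x\EE^xH_{\varphi\vee\eta_n}(\Theta(F_n,1))\to0$ for every gauge $\varphi$ and all $\eta_n\to0$.
\end{lemma}
\begin{proof}
Suppose not. Along a subsequence, Corollary~\ref{cor:transfer} in the temporal setting gives functions $q_n$ vanishing outside $F_n$ and $c>0$ such that $3c<\|q_n\|\leq1$ and
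$$\omega(t)=\sup_na_{q_n}(t)\to0\qquad\text{as }t\to0^+\,.$$
By \eqref{mass2} and Lemma~\ref{lem:countable}, the uniformly bounded functions $x\mapsto\EE^x\int_0^1q_n(X_u)\,du$ tend to zero pointwise. By the Markov property at integer times, so do the functions $v_n=Gq_n$.

Choose $y_n$ with $v_n(y_n)>3c$. By \eqref{level}, the finite measure $B\mapsto G(q_n\ind_B)(y_n)$ gives mass greater than $2c$ to $\{v_n>c\}$. By Egorov's theorem there is a compact set $K_n\subseteq\{v_n>c\}$ such that $\|q_n\ind_{K_n}\|>c$ and $v_l\to0$ uniformly on $K_n$ as $l\to\infty$. Fix $\eps_l>0$ with $\sum_l\eps_l\leq c^2/12$. Passing to a further subsequence we may assume that
$$v_l\leq\eps_l\quad\text{on }K_1\cup\dots\cup K_{l-1}\,.$$
In particular the sets $K_n$ are disjoint.

Fix $t\in(0,1]$ with $\omega(t)\leq c/4$. Let $x\in K_n$ and let $\tau$ be the entrance time of $K_1\cup\dots\cup K_{n-1}$. Then
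$$c<v_n(x)\leq\omega(t)+\EE^xv_n(X_{\tau\wedge t})\leq c/4+\eps_n+\PP^x(\tau>t)\,,$$
so $\PP^x(\tau>t)\geq c/2$. By \eqref{hit} we also have $\sum_{l>n}\PP^x(\sigma_{K_l}\leq t)\leq(e/c)\sum_l\eps_l\leq c/4$. Hence, with probability at least $c/4$, the process started in $K_n$ visits no other $K_l$ during $[0,t]$.

Let $\Omega_n$ be the event that $\sigma_{K_n}\leq t$ and no other $K_l$ is visited during $[\sigma_{K_n},\sigma_{K_n}+t]$. These events are disjoint, and $\PP^y(\Omega_n)\geq(c/4)\PP^y(\sigma_{K_n}\leq t)$ for every $y$. Therefore $\sum_n\PP^y(\sigma_{K_n}\leq t)\leq4/c$. For $q=\sum_nq_n\ind_{K_n}$ the strong Markov property gives $a_q(s)\leq(4/c)\,\omega(s)$ for $s\leq t$. Thus $q\in\KK$. But $\|q\ind_{F_n}\|>c$, so $q\notin\pK$ by \eqref{small}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feller}]
\emph{Sufficiency.} Assume (F1) and (F2), and let $q\in\KK$. By Remark~\ref{rem:horizon} it is enough to show that
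\begin{align}\label{goal}
\EE^{x_n}\int_0^1(q\ind_{B_n})(X_u)\,du\to0\,,\qquad B_n=B(x_n,r_n)\,,
\end{align}
whenever $r_n\to0$ and $x_n\to x\in S_\partial$. If $x=\partial$, this follows from (F2) and \eqref{mass2}. If $x\in S$ is not regular, it follows from Lemma~\ref{lem:skor}(a) and \eqref{mass2}. If $x$ is regular, then for every $t\in(0,1)$ the expectation in \eqref{goal} is at most
$$a_q(t)+a_q(1)\,\PP^{x_n}(T_{\{x\}}>t)+\EE^x\int_0^1(q\ind_{B_n})(X_u)\,du\,.$$
By (F1) and dominated convergence the last two terms tend to zero as $n\to\infty$. Letting $t\to0^+$ we get \eqref{goal}. Thus $\KK\subseteq\pK$. If (F3) holds as well, then $\KK=\pK$ by Proposition~\ref{prop:B}.

\emph{Necessity of {\rm(F2)}.} Let $\KK\subseteq\pK$, $x_n\to\infty$ and $r_n\to0$. If $u$ lies in the upper limit of $\Theta(B(x_n,r_n),1)$, then $u\leq\zeta$ and $\partial\in\{X_u,X_{u-}\}$. So $u=\zeta$ or $u$ is a jump time. The upper limit is therefore countable, and Lemma~\ref{lem:glue} gives (F2).

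\emph{Necessity of {\rm(F1)}.} Let $\KK\subseteq\pK$ and let $x$ be regular. The first part of (F1) follows from (K1). The function $h(y)=\EE^ye^{-T_{\{x\}}}$ is $1$-excessive and $h(x)=1$. Suppose that $h(y_n)\leq1-2c$ for some $c\in(0,1/2)$ and $y_n\to x$. Let $V=\{h<1-c\}$. By \eqref{hit} there are $t,\gamma\in(0,1)$ such that
$$\PP^{y_n}(\sigma_{S\setminus V}\leq t)\leq e^t\,\frac{1-2c}{1-c}\leq1-2\gamma\,.$$
Take $\varphi$, $b$, $r_n$, $\eta_n$ from Lemma~\ref{lem:skor}(b), applied to the laws $\PP^{y_n}\to\PP^x$, and put $F_n=V\cap B(x,r_n)$. On $\{\sigma_{S\setminus V}>t\}$ we have $\Theta(F_n,t)=\Theta(B(x,r_n),t)$. Hence for large $n$,
$$\EE^{y_n}H_{\varphi\vee\eta_n}(\Theta(F_n,1))\geq b\gamma\,.$$
Now let $u$ lie in the upper limit of $\Theta(F_n,1)$. If the path $(X,h(X))$ were continuous at $u$, we would have $X_u=x$ and $h(X_u)\leq1-c$, which is impossible. This path is a.s.\ right continuous, so it has countably many discontinuities. We have reached a contradiction with Lemma~\ref{lem:glue}.

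\emph{Necessity of {\rm(F3)}.} Let $\KK=\pK$, so that (K3) and (K4) hold. Suppose that $\EE^{x_n}H_\varphi(R(S,t_n))>2\eps$ for some gauge $\varphi$, some $\eps>0$, $t_n\to0$ and $x_n\to x\in S_\partial$. If $x\in S$, then the weak convergence $\PP^{x_n}\to\PP^x$ implies that $\diam R(S,t_n)\to0$ in $\PP^{x_n}$-probability, which is impossible. So $x=\partial$. The laws $\PP^{x_n}$ then converge to the law of the constant path $\partial$. Hence $\PP^{x_n}(\sigma_K<1)\to0$ for every compact $K\subseteq S$. By (K3) the set $R(S,1)$ is a.s.\ bounded. Fix $o\in S$. Passing to a subsequence, we can choose inductively open annuli
$$F_n=\{y\colon b_n<\rho(o,y)<b_n'\}\,,\qquad b_{n+1}>b_n'+2\,,$$
such that $\PP^{x_n}(R(S,1)\subseteq F_n)>1-\eps$. At most $N_1(R(S,1))$ of them are visited before time $1$. So $(F_n)$ is sparse by (K3). Since $\EE^{x_n}H_\varphi(R(F_n,t_n))>\eps$ for large $n$, this contradicts (K4).
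\end{proof}

\section{Further discussion and applications}

\subsection{Limits at infinity}

Let $S$ be proper, and let $\Gamma$ be a group of isometries of $S$ with $\Gamma C=S$ for some compact set $C$. The basic case is $\R^d$ with its translations. We write $g_n\to\infty$ if $g_nx\to\infty$ for some, and then for every, $x\in S$.

\begin{defn}
A Feller process $Y$ is the \emph{limit of $X$ at infinity} along $g_n\to\infty$ if, whenever $y_n\to y$ in $S$, the law of $g_n^{-1}X$ under $\PP^{g_ny_n}$ converges weakly to the law of $Y$ started at $y$.
\end{defn}

\begin{theorem}\label{thm:limits}
Let $X$ be a Feller process. Assume that every sequence $g_n\to\infty$ in $\Gamma$ has a subsequence along which $X$ has a limit. Then {\rm(F3)} holds and $\pK\subseteq\KK$. Moreover, $\KK=\pK$ if and only if {\rm(F1)} holds and no limit of $X$ at infinity has a regular point.
\end{theorem}
\begin{proof}
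Every sequence in $S$ has a subsequence $(x_n)$ of one of two types. Either it converges in $S$, or $x_n=g_ny_n$, where $y_n\to y\in C$ and $X$ has a limit along $g_n\to\infty$. In both cases $\diam R(S,t_n)\to0$ in $\PP^{x_n}$-probability whenever $t_n\to0$. This proves (F3), and $\pK\subseteq\KK$ by Proposition~\ref{prop:B}.

If no limit has a regular point, then Lemma~\ref{lem:skor}(a), applied along subsequences of the second type, gives (F2). Together with (F1) this implies $\KK=\pK$ by Theorem~\ref{thm:feller}.

Conversely, let $\KK=\pK$. Then (F1) holds. Suppose that $y$ is regular for the limit along $g_n\to\infty$. Lemma~\ref{lem:skor}(b) with $t=1$ and $\gamma=1/2$ gives
$$\EE^{g_ny}H_{\varphi\vee\eta_n}(\Theta(B(g_ny,r_n),1))\geq b/2$$
for large $n$. As we saw when proving the necessity of (F2), Lemma~\ref{lem:glue} applies to the balls $B(g_ny,r_n)$. This is a contradiction.
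\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
Since $S$ is not compact, there are sequences $g_n\to\infty$ in $\Gamma$. The limit along each of them is $X$ itself. If no point is regular, then (F1) is void. The claim thus follows from Theorem~\ref{thm:limits}.
\end{proof}

\begin{remark}\label{rem:sde}
Let $X$ solve $dX_t=\Phi(X_{t-})\,d\xi_t$ in $\R^d$, where $\xi$ is any L\'evy process in $\R^m$ and $\Phi$ is a bounded Lipschitz matrix-valued function. Then $X$ is a Feller process \cite{SS}. By the Arzel\`a--Ascoli theorem, every sequence $x_n\to\infty$ has a subsequence along which $\Phi(\cdot+x_n)$ converges locally uniformly to a bounded Lipschitz function $\Psi$. The corresponding solutions, started at converging points, converge in law to the solution of $dY_t=\Psi(Y_{t-})\,d\xi_t$, see \cite[Theorem~5.4]{KP}. So Theorem~\ref{thm:limits} applies to every such equation, however degenerate. If all the limits $\Psi$ are constant, then the processes $Y$ are L\'evy processes, and the regularity of their points is decided by the analytic tests recalled in \cite[Section~2.2]{GS}.
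\end{remark}

\subsection{Additive functionals}

\begin{proof}[Proof of Corollary~\ref{cor:af}]
Assume that the two conditions are equivalent for all $A$. Taking $dA_u=q(X_u)\,du$ with $q\in\KK\cup\pK$ we get $\KK=\pK$, and hence (F2) and (F3). Suppose that $x$ is regular and let $L$ be the local time at $x$. Then $\sup_y\EE^yL_t=\EE^xL_t\to0$ as $t\to0^+$. On the other hand, $\EE^x\int_0^\infty e^{-u}\ind_{B(x,r)}(X_u)\,dL_u$ is positive and does not depend on $r$. So no point is regular.

Conversely, assume that no point is regular and that (F2) and (F3) hold. Then $\KK=\pK$ by Theorem~\ref{thm:feller}, and so (K3) holds. Define $a_A$ and $m_A$ as before, with $dA_u$ in place of $q(X_u)\,du$. Remark~\ref{rem:horizon} and \eqref{dynkin} hold for $A$ with the same proofs. So does Lemma~\ref{lem:mass}. Indeed, the estimate of $I_j$ uses only that $dA$ has no atoms and that
$$\EE^x\int_0^t\Upsilon\circ\vartheta_s\,dA_s=\EE^x\int_0^t\EE^{X_s}[\Upsilon]\,dA_s$$
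for random variables $\Upsilon\geq0$, which is a standard consequence of the strong Markov property.

If $A$ satisfies \eqref{time}, then the first two cases in the proof of \eqref{goal} show that it satisfies \eqref{space}. If $A$ satisfies \eqref{space}, then $a_A(1)<\infty$ by \eqref{dynkin}. Now \eqref{mass2} with $F=S$ and (F3) give $a_A(t)\to0$ as $t\to0^+$.
\end{proof}

In particular, in the situation of Corollary~\ref{cor:group} the criterion for additive functionals is the same as the one for functions.

\subsection{Examples}

Below $w$, $w^1$, $w^2$ are independent Brownian motions and $\varsigma(x)=(1+x^2)^{-1}$. We use two classical facts about non-degenerate diffusions with smooth coefficients. In dimension one all points are regular and (F1) holds. In higher dimensions all points are polar.

\begin{example}\label{ex:1}
Let $dX_t=dt+\varsigma(X_t)\,dw_t$ in $\R$. The only limit at infinity is the uniform motion, which has no regular point. By Theorem~\ref{thm:limits} and Remark~\ref{rem:sde} we have $\KK=\pK$, although every point is regular for $X$.
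\end{example}

\begin{example}\label{ex:2}
Let $dX^1_t=dw^1_t$ and $dX^2_t=\varsigma(X^2_t)\,dw^2_t$ in $\R^2$. The limit along the translations by $(0,n)$ is the Brownian motion along horizontal lines, for which every point is regular. Hence $\pK\subsetneq\KK$, although every point is polar for $X$.
\end{example}

\begin{example}
Let $X$ be the Ornstein--Uhlenbeck process in $\R^d$, $d\geq1$. Under $\PP^x$ we have $X_u=e^{-u}x+\xi_u$, where the law of the continuous process $\xi$ does not depend on $x$. If $r\leq1$ and $u\in\Theta(B(x,r),1)$, then $u|x|/2\leq1+\sup_{v\leq1}|\xi_v|$. This gives (F2), and (F1) holds too. For $\varphi(r)=r\wedge1$ and connected $C$ we have $H_\varphi(C)\geq1\wedge\diam C$. For fixed $t$ the diameter of $R(S,t)$ tends to infinity with $|x|$, so (F3) fails. By Theorem~\ref{thm:feller} we obtain $\KK\subsetneq\pK$.
\end{example}

\begin{example}\label{ex:4}
For a Feller process in a compact space, Theorem~\ref{thm:limits} with the trivial group shows that $\KK=\pK$ if and only if (F1) holds. This settles the case of L\'evy processes in compact groups. For the Brownian motion on the circle all points are regular and $\KK=\pK$. For the Brownian motion in the first coordinate of the two-dimensional torus all points are regular as well, but the second part of (F1) fails and $\pK\subsetneq\KK$.
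\end{example}

The last example shows that without the Feller property (K3) and (K4) cannot be replaced by (F3).

\begin{example}
Let $S$ be the closure in $\R^3$ of the curve $c(v)=(\cos(1/v),\sin(1/v),v)$, $v>0$. Put $X_u=c(v+u)$ if $X_0=c(v)$, and let $X$ rotate with unit speed on the limit circle. This is a Hunt process. The class $\KK$ consists of the functions $q$ that are integrable on the circle and satisfy
$$\lim_{t\to0^+}\sup_{v>0}\int_v^{v+t}|q(c(u))|\,du=0\,.$$
The parameters $u$ with $c(u)\in B(x,r)$ lie in an interval of length $2r$, so $\KK\subseteq\pK$. Conversely, let $q\in\pK$. Covering the closure of $c((0,2])$ by finitely many small balls and using \eqref{small}, we see that $q$ is integrable on the circle and that $\int_0^2|q(c(u))|\,du<\infty$. Since $c$ is Lipschitz on $[1,\infty)$, it follows that $q\in\KK$. Thus $\KK=\pK$. However, (F3) fails, because for every $t>0$ the process started at $c(v)$ with small $v$ makes a full turn before time $t$.
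\end{example}

\end{document}
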